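\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\numberwithin{equation}{section}

\begin{document}

\title[Homotopy groups as centers of polycyclic groups]{Homotopy groups as centers of polycyclic groups:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for finite abelian $A$ and $n\geq 2$, the group $\pi_{n+1}(\Sigma K(A,1))$ is the center of a polycyclic group with explicit generators and relations. The group that Mikhailov and Wu proposed for this purpose has to be modified: we show that its center is infinite whenever $|A|^{n-1}\geq 3$, and that the homotopy group is the torsion subgroup of that center.
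\end{abstract}

\maketitle

\section{Introduction}

Wu \cite{Wu} described the homotopy groups of $S^2$ and of suspended classifying spaces as centers of groups given by generators and relations. Mikhailov and Wu did the same for higher spheres \cite{MW1}, and then asked when the group can be taken finitely presented \cite{MW2}. For a finite abelian group $A$ and $n\geq2$ they defined a polycyclic group $\J_n(A)$, and their main theorem states that its center is $\pi_{n+1}(\Sigma K(A,1))$.\footnote{Statements and numbering of \cite{MW2} refer to the arXiv version. We have not compared it with the journal text, and we know of no later proof or correction.}

\emph{That statement is false}, unless $A$ is trivial or $A=\Z/2$ and $n=2$. In all other cases the center of $\J_n(A)$ is infinite, while the homotopy group is finite. So we cannot prove the theorem verbatim. We prove it, for all $A$ and $n$, after an explicit modification of the group, and we also determine what is true for $\J_n(A)$ itself.

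The error is in \cite[Lemma 3.1]{MW2}. This lemma asserts that $T/\gamma_r([T,T])$ has trivial center when $T$ is a free product of two nontrivial finite abelian groups and $r\geq2$, and its proof is written out only for $r=2$. It already fails for $T=\Z/2*\Z/3$ and $r=3$. Here $K=[T,T]$ is free of rank two and both generators of $T$ act on $K/\gamma_2(K)$ with determinant $1$, so $\gamma_2(K)/\gamma_3(K)\cong\Z$ is central.

We first recall the construction from \cite{MW2}.\footnote{We write $Z(G)$ for the center, $\gamma_r(G)$ for the lower central series, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators are left-normed. Our $R_i$ is the $R_{i+1}$ of \cite{MW2}.} Fix $n\geq 2$ and put $c=2^{n+1}$. For $q\geq0$ let $E_q=A^q$, written multiplicatively, let $E_q'$ be a second copy of it, and put
$$
T_q=E_q*E_q',\qquad K_q=[T_q,T_q].
$$
For $a\in A$ let $a_j\in E_q$ be $a$ placed in the $j$th coordinate, with $a_0=a_{q+1}=1$. For $0\leq i\leq q$ let
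$$
D_i=\{a_{i+1}a_i^{-1}\mid a\in A\}\leq E_q,\qquad R_i=\langle D_i,D_i'\rangle^{T_q}.
$$
The symmetric commutator subgroup $[R_0,\dots,R_n]_S$ is the product of the subgroups $[R_{\sigma(0)},\dots,R_{\sigma(n)}]$ over all permutations $\sigma$, and
$$
\J_n(A)=T_n\big/\big(\gamma_c(K_n)\,[R_0,\dots,R_n]_S\big).
$$
Now let $\Gamma_n(A)$ be obtained from $\J_n(A)$ by adding generators $s,t_0,\dots,t_n$ and relations
\begin{align}
&s^2=[s,g]=1,\qquad t_i^s=t_i^{-1},\qquad [t_i,t_j^g]=1,\label{rel1}\\
&[t_i,\rho]=1,\qquad [t_i,k_1,\dots,k_c]=1,\label{rel2}
\end{align}
for $0\leq i,j\leq n$, $g\in T_n$, $\rho\in R_i$ and $k_1,\dots,k_c\in K_n$. Our main theorem is the corrected form of \cite[Theorem 1.1]{MW2}.

\begin{thm}\label{main}
For every finite abelian group $A$ and every $n\geq2$, the group $\Gamma_n(A)$ is polycyclic and virtually nilpotent, and
$$
Z(\Gamma_n(A))\cong\pi_{n+1}(\Sigma K(A,1)).
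$$
\end{thm}

Being polycyclic, $\Gamma_n(A)$ is finitely presented. One can also repair the statement by passing to a quotient of $\J_n(A)$ instead of an extension.

\begin{thm}\label{second}
Let $A$ be a finite abelian group and $n\geq 2$. Let $C$ be the group of central elements of $\J_n(A)$ that lie in the image of $\gamma_{c-1}(K_n)$.
\begin{enumerate}
\item The group $C$ is free abelian of finite rank, and
\begin{align*}
Z(\J_n(A))&\cong\pi_{n+1}(\Sigma K(A,1))\times C,\\
Z(\J_n(A)/C)&\cong\pi_{n+1}(\Sigma K(A,1)).
\end{align*}
\item The group $C$ is trivial if and only if $|A|^{n-1}\leq2$.
\end{enumerate}
\end{thm}

The homotopy group is finite by Serre's theorem, so it is the torsion subgroup of $Z(\J_n(A))$.

The simplicial group $T_*$ and its truncation by means of Curtis's theorem are taken from \cite{MW2}, and the idea of recognizing cycles as central elements modulo boundaries is Wu's \cite{Wu}. The argument is simpler than that of \cite{MW2} in three places. First, the Moore boundaries are found by a single induction, Lemma \ref{comm}. It replaces the passage through Carlsson's construction, Wu's computation of Moore chains, and the theorem of Li and Wu \cite{LW} that fat and symmetric commutator subgroups agree. Second, a Schreier basis identifies the homotopy groups, so Whitehead's theorem on free products is not needed. Third, the center of $\Gamma_n(A)$ is read off from its action on a lattice, with no computation of the centers of the components of a simplicial group. Beyond textbook facts, the proof quotes only classical theorems of Milnor, Curtis and Magnus, which are stated below.

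Theorem \ref{main} is proved in Sections \ref{models} and \ref{proof}. Section \ref{excess} proves Theorem \ref{second} and is not needed for Theorem \ref{main}.

\section{Simplicial models}\label{models}

We begin with a lemma on commutators. For free groups it follows from \cite{Wu} and \cite[Theorem 1.1]{LW}, and a related description of Moore boundaries is given in \cite{CL}. Applying retractions one at a time is a familiar device in the study of Brunnian braids; see \cite{St}.

\begin{lem}\label{comm}
Let $G$ be generated by subgroups $H_1,\dots,H_m$, with normal closures $R_1,\dots,R_m$. Suppose that for each $j$ there is an endomorphism $p_j$ of $G$ which is trivial on $H_j$ and is the identity on every $H_i$ with $i\neq j$. Then
$$
R_1\cap\dots\cap R_m=[R_1,\dots,R_m]_S.
$$
\end{lem}

\begin{proof}
For a nonempty set $I$ of indices, let $S_I$ be the symmetric commutator subgroup of the $R_i$, $i\in I$. Thus $S_{\{i\}}=R_i$ and $S_I=\prod_{i\in I}[S_{I\smallsetminus\{i\}},R_i]$ for $|I|\geq2$. Clearly $S_I\leq\bigcap_{i\in I}R_i$. We claim that
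\begin{equation}\label{claim}
p_j(x)\equiv x \mod S_{I\cup\{j\}}\qquad\text{for } j\notin I,\ x\in S_I.
\end{equation}
Since $p_j$ kills $R_j$, this gives $S_I\cap R_j\leq S_{I\cup\{j\}}$, and the lemma follows by adding one index at a time.

We prove \eqref{claim} by induction on $|I|$, taking all congruences modulo $S_{I\cup\{j\}}$. We have $p_j(g)\in gR_j$ for all $g\in G$, because this holds on generators. Also $[S_I,R_j]\leq S_{I\cup\{j\}}$. Hence $x^{p_j(g)}\equiv x^g$ for $x\in S_I$, and so the elements of $S_I$ that satisfy \eqref{claim} form a normal subgroup of $G$. It therefore suffices to check normal generators of $S_I$.

If $I=\{i\}$, take the elements of $H_i$, which $p_j$ fixes. If $|I|\geq2$, take the commutators $[y,h]$ with $i\in I$, $y\in S_{I\smallsetminus\{i\}}$ and $h\in H_i$. By induction, $p_j(y)=uy$ with $u\in S_{(I\smallsetminus\{i\})\cup\{j\}}$. Then $[u,h]\equiv1$, and
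$$
p_j([y,h])=[uy,h]=[u,h]^y\,[y,h]\equiv[y,h].\qedhere
$$
\end{proof}

The groups $E_q$ form the nerve $E_*$ of $A$, a simplicial abelian group with $|E_*|\simeq K(A,1)$. On $E_q$, the faces $d_0$ and $d_q$ forget the first and the last coordinate, and every other $d_i$ multiplies the coordinates $i$ and $i+1$. So $d_i$ is onto and has kernel $D_i$. We obtain simplicial groups $T_*$, $K_*$ and
$$
G^r_*=T_*/\gamma_r(K_*),\qquad r\geq2.
$$
We keep the name $R_i$ for the image of $R_i$ in a quotient of $T_q$. The face $d_i\colon T_q\to T_{q-1}$ is onto with kernel $R_i$, and it maps $\gamma_r(K_q)$ onto $\gamma_r(K_{q-1})$. Hence $R_i$ is also the kernel of $d_i\colon G^r_q\to G^r_{q-1}$.

\begin{lem}\label{any}
In $G_q^r$, $q\geq1$, the intersection of any $q$ of the subgroups $R_0,\dots,R_q$ equals their symmetric commutator subgroup.
\end{lem}

\begin{proof}
The subgroups $D_0,\dots,D_q$ generate $E_q$, and $\prod_{i=0}^q a_{i+1}a_i^{-1}=1$, so any $q$ of them generate $E_q$. Counting orders shows that $E_q$ is the direct product of these $q$ subgroups. The projection that kills one direct factor, applied to both $E_q$ and $E_q'$, is an endomorphism of $T_q$. It descends to $G^r_q$, since $\gamma_r(K_q)$ is fully invariant. Now apply Lemma \ref{comm} to the images of the corresponding subgroups $\langle D_i,D_i'\rangle$.
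\end{proof}

We use two classical theorems. For a pointed simplicial set $X$, let $F[X]$ be the simplicial group which in degree $q$ is freely generated by $X_q$, with the base point set equal to $1$. A simplicial group is \emph{free} if its components have free bases that are preserved by the degeneracies.

\begin{thm}[Milnor \cite{Mi}]\label{milnor}
If $X$ is connected, then $|F[X]|\simeq\Omega\Sigma|X|$.
\end{thm}

\begin{thm}[Curtis \cite{Cu}; see also the introduction of \cite{IRS}]\label{curtis}
If $F_*$ is a connected free simplicial group, then $\pi_i(F_*)\to\pi_i(F_*/\gamma_r(F_*))$ is an isomorphism whenever $2^i<r$.
\end{thm}

Put $J^r=G^r_n/[R_0,\dots,R_n]_S$, so that $J^c=\J_n(A)$. The symmetric commutator subgroup lies in every $R_i$, so the faces induce epimorphisms $d_i\colon J^r\to G^r_{n-1}$ with kernels $R_i$. Let $P^r\leq J^r$ be the intersection of these $n+1$ kernels.

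\begin{prop}\label{cycles}
Let $r>2^n$. Then $P^r$ is central in $J^r$ and is isomorphic to $\pi_{n+1}(\Sigma K(A,1))$. The projection $J^{r+1}\to J^r$ maps $P^{r+1}$ isomorphically onto $P^r$.
\end{prop}

\begin{proof}
By Moore's description of homotopy groups \cite[\S17]{May}, $\pi_n(G^r_*)=\mathcal Z/\mathcal B$. Here $\mathcal Z$ is the intersection $R_0\cap\dots\cap R_n$ in $G^r_n$, and $\mathcal B$ is the image under $d_{n+1}$ of the intersection $R_0\cap\dots\cap R_n$ in $G^r_{n+1}$. The latter is a symmetric commutator subgroup by Lemma \ref{any}. Since $d_{n+1}$ is onto and maps $D_i$ onto $D_i$ for $i\leq n$, we get $\mathcal B=[R_0,\dots,R_n]_S$. Thus $P^r=\pi_n(G^r_*)$.

By Lemma \ref{any} again, for each $j$ the group $\mathcal Z$ lies in the symmetric commutator subgroup of the $R_i$ with $i\neq j$. Hence $[\mathcal Z,R_j]\leq\mathcal B$. The $R_j$ generate $G^r_n$, so $P^r$ is central.

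The group $K_q$ is free on the commutators $[e,f']$ with $e,f\in E_q\smallsetminus\{1\}$ \cite[I.1.3]{Se}. So $K_*$ is a free simplicial group, and it is connected because $K_0=1$. Write $x_e$ for the generators of $F[E_*]$, with $x_1=1$, and consider the epimorphism $F[E_*]\to E_*$, $x_e\mapsto e$. In each degree the $x_e$ form a Schreier transversal, so the kernel is free on the elements $x_ex_fx_{ef}^{-1}$ with $e,f\neq1$. Both $[e,f']$ and $x_ex_fx_{ef}^{-1}$ are trivial if $e=1$ or $f=1$. Therefore $[e,f']\mapsto x_ex_fx_{ef}^{-1}$ commutes with faces and degeneracies, and we have exact sequences
\begin{gather*}
1\to K_*\to F[E_*]\to E_*\to1,\\
1\to K_*/\gamma_r(K_*)\to G_*^r\to E_*\times E_*'\to1.
\end{gather*}
(The first is an algebraic form of the Hopf fibration used in \cite{MW2}.) As $\pi_i(E_*)=0$ for $i\geq2$, their homotopy sequences and Theorems \ref{milnor} and \ref{curtis} give
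$$
\pi_{n+1}(\Sigma K(A,1))\cong\pi_n(F[E_*])\cong\pi_n(K_*)\cong\pi_n(K_*/\gamma_r(K_*))\cong\pi_n(G^r_*)=P^r.
$$
The isomorphism $\pi_n(K_*)\to P^r$ is induced by the natural map $K_*\to G^r_*$, which proves the last assertion.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

From now on $J=\J_n(A)$, $P=P^c$ and $G=G^c_{n-1}$. We need Magnus's theorem \cite[Chapter 5]{MKS}: \emph{if $F$ is a free group of finite rank and $\Delta$ is the augmentation ideal of $\Z[F]$, then $\Z[F]/\Delta^c$ is a free abelian group of finite rank, and $w\in F$ satisfies $w-1\in\Delta^c$ if and only if $w\in\gamma_c(F)$.}

Take $F=K_{n-1}$. Since $F$ is normal in $T_{n-1}$, we can form the ring
$$
\Lambda=\Z[T_{n-1}]/\Delta^c\,\Z[T_{n-1}].
$$
Additively, $\Lambda$ is a direct sum of copies of $\Z[F]/\Delta^c$, one for each of the finitely many cosets of $F$. By Magnus's theorem, $\Lambda$ is free abelian of finite rank, and the map from $T_{n-1}$ to the units of $\Lambda$ has kernel $\gamma_c(F)$. So $G$ embeds in the units of $\Lambda$.

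\begin{proof}[Proof of Theorem \ref{main}]
The relations \eqref{rel1} define the semidirect product of $J\times\langle s\rangle$ with the free right $\Z[J]$-module on $t_0,\dots,t_n$, on which $s$ acts as $-1$. In module notation, the relations \eqref{rel2} read
$$
t_i(\rho-1)=0,\qquad t_i(k_1-1)\cdots(k_c-1)=0.
$$
The first of these reduces the summand $t_i\Z[J]$ to $\Z[J/R_i]$, which $d_i$ identifies with $\Z[G]$. The second reduces it further to $\Lambda$. Hence
$$
\Gamma_n(A)=(J\times\langle s\rangle)\ltimes\Lambda^{n+1},
$$
where $g\in J$ acts on the $i$th summand as right multiplication by $d_i(g)$, and $t_i$ is the unit element of that summand.

The image of $K_n$ in $J$ is finitely generated and nilpotent, and it acts nilpotently on the lattice $\Lambda^{n+1}$. Together they generate a finitely generated nilpotent normal subgroup of $\Gamma_n(A)$ with finite abelian quotient. So $\Gamma_n(A)$ is polycyclic and virtually nilpotent.

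Let $z=gs^{\varepsilon}m$ be central, where $g\in J$, $\varepsilon\in\{0,1\}$ and $m\in\Lambda^{n+1}$. Since $z$ commutes with $s$, we have $m=-m$, so $m=0$. Since $z$ commutes with $t_i$, we have $(-1)^{\varepsilon}d_i(g)=1$ in $\Lambda$. Applying the augmentation $\Lambda\to\Z$ gives $\varepsilon=0$. Then $d_i(g)=1$ in $G$ for all $i$, that is, $z\in P$.

Conversely, $P$ commutes with $s$, acts trivially on $\Lambda^{n+1}$, and is central in $J$ by Proposition \ref{cycles}. So $Z(\Gamma_n(A))=P$, and $P\cong\pi_{n+1}(\Sigma K(A,1))$ by the same proposition.
\end{proof}

\section{The center of $\J_n(A)$}\label{excess}

The next lemma replaces \cite[Lemma 3.1]{MW2}. Finite groups acting on free Lie algebras are known to have many fixed points (see, for example, \cite{BP}); here we need one in a prescribed degree. We use the following standard facts about a free group $K$ of finite rank at least two \cite[Chapter 5]{MKS}. The factor $\gamma_m(K)/\gamma_{m+1}(K)$ is free abelian, it is naturally the degree $m$ part of the free Lie ring on $K/\gamma_2(K)$, and it is the center of $K/\gamma_{m+1}(K)$.

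\begin{lem}\label{center}
Let $H$ be a finite abelian group, $T=H*H'$ the free product of two copies of $H$, $K=[T,T]$, and $m\geq5$ odd. The center of $T/\gamma_{m+1}(K)$ lies in $L=\gamma_m(K)/\gamma_{m+1}(K)$. It is nontrivial if and only if $|H|\geq3$.
\end{lem}

\begin{proof}
If $|H|\leq2$, then $K$ is cyclic, and $T/\gamma_{m+1}(K)=T$ is trivial or infinite dihedral. Its center is trivial.

Let $|H|\geq3$. The group $Q=T/K=H\times H'$ acts by conjugation on $V=(K/\gamma_2(K))\otimes\C$. The identities
$$
[e,f']^g=[eg,f'][g,f']^{-1},\qquad [e,f']^{h'}=[e,h']^{-1}[e,f'h']
$$
show that $[e,f']\mapsto(e-1)\otimes(f-1)$ identifies $V$ with the tensor square of the augmentation ideal of $\C[H]$. Thus $V$ has a basis $v_{\chi,\psi}$, indexed by pairs of nontrivial characters of $H$, such that $(g,h')$ multiplies $v_{\chi,\psi}$ by $\chi(g)\psi(h)$. As $|H|\geq3$, there are nontrivial characters $\alpha,\beta,\delta$ with $\alpha\beta\neq1$ and $\delta\neq\alpha$.

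If $(g,h')$ acts trivially on $V$, then $\chi(g)$ takes the same value $\lambda$ for all $\chi\neq1$. Taking $\chi=\alpha\beta$ gives $\lambda=\lambda^2$, so $\lambda=1$ and $g=1$. Likewise $h=1$. Hence the center of $T/\gamma_{m+1}(K)$ lies in $K/\gamma_{m+1}(K)$, and so it is the group of fixed points $L^Q$.

The sequence of nontrivial characters
$$
(\chi_1,\dots,\chi_m)=(\alpha,\ \delta,\ \delta^{-1},\ \beta,\ (\alpha\beta)^{-1},\ \alpha,\alpha^{-1},\dots,\alpha,\alpha^{-1})
$$
has product $1$. Therefore $Q$ fixes the Lie bracket
$$
[v_{\chi_1,\chi_2},\ v_{\chi_2,\chi_1},\ v_{\chi_3,\chi_3},\ \dots,\ v_{\chi_m,\chi_m}]\in L\otimes\C.
$$
Its first entry differs from all the others, so its expansion in the tensor algebra of $V$ has exactly one term beginning with that entry. The bracket is thus nonzero, and $L^Q\otimes\C=(L\otimes\C)^Q\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
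We apply Lemma \ref{center} with $H=A^{n-1}$ and $m=c-1\geq7$, so that the group in the lemma is $G$. Let $N$ be the image of $\gamma_{c-1}(K_n)$ in $J$. It is the kernel of $J\to J^{c-1}$, and each $d_i$ maps it onto $L$.

(1) Since $c-1>2^n$, Proposition \ref{cycles} shows that $P$ maps isomorphically onto $P^{c-1}$. So $P\cap N=1$, and the preimage of $P^{c-1}$ in $J$ is $P\times N$. In particular the faces embed $N$ in $L^{n+1}$, so $N$ and its subgroup $C$ are free abelian of finite rank.

If $z\in Z(J)$, then every $d_i(z)$ is central in $G$, and so lies in $L$. This means that $z$ maps into $P^{c-1}$, that is, $z\in P\times N$. As $P$ is central, $Z(J)=P\times C$.

If $x\in J$ is central modulo $C$, then $g\mapsto[x,g]$ is a homomorphism $J\to C$. It is trivial, because $J$ is generated by elements of finite order and $C$ is torsion-free. Hence $Z(J/C)=Z(J)/C\cong P$.

(2) If $|A|^{n-1}\leq2$, then $Z(G)=1$, so $Z(J)\leq P$ and $C=1$. Otherwise there is an element $y\in Z(G)\leq L$ of infinite order. Choose $x\in N$ with $d_0(x)=y$. Since $K_n$ centralizes $N$, the finite group $T_n/K_n$ of order $|A|^{2n}$ acts on $N$, and
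$$
z=\prod_{g\in T_n/K_n}x^g
$$
is fixed by this action. Thus $z\in C$, and $d_0(z)=y^{|A|^{2n}}\neq1$.
\end{proof}

\begin{exa}
Let $A=\Z/3$ and $n=2$, so that $m=7$. The space $V$ has the four basis vectors $v_{\chi^{\pm1},\chi^{\pm1}}$. There are $2\binom72=42$ sequences of seven signs whose sum is divisible by $3$, so $42^2$ words of length seven in these vectors are fixed by $Q$. None of them is periodic, so they give $42^2/7=252$ elements of the Lyndon basis of the free Lie algebra. Hence $Z(G)\cong\Z^{252}$, and by the last step of the proof the center of $\J_2(\Z/3)$ has rank at least $252$. On the other hand, $\pi_3(\Sigma K(\Z/3,1))\cong\Z/3$ \cite{BL}.
\end{exa}

\end{document}
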